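\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\z}{{\mathfrak z}}
\DeclareMathOperator{\LMlt}{LMlt}
\DeclareMathOperator{\ad}{ad}

\title{Nilpotency and the Campbell-Hausdorff series for Bol loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve two problems on Bol loops. We write the Campbell-Hausdorff
series of an analytic Bol loop in closed form, in terms of the two
operations of its Bol algebra. We also show that the left
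multiplication group of a left Bol loop of nilpotency class $c$ is
nilpotent of class at most $2c-1$, and find all pairs of classes that
occur. As an application, we obtain a Mal'cev embedding for nilpotent
Bol loops and compare their central and dimension series.
\end{abstract}

\maketitle

Two basic facts about groups have no obvious counterpart for loops.
The product in a local Lie group is recovered from one bilinear
operation by an explicit series; and a group is nilpotent exactly when
its left translations form a nilpotent group. For general loops the
tangent algebra has infinitely many operations, and the left
translations of a centrally nilpotent loop of class two may generate a
non-nilpotent group \cite[Proposition 6]{MPS2}.

Here we consider both matters for {\em left Bol loops}, that is, loops
satisfying
$$x(y(xz))=(x(yx))z.$$
The list of open problems \cite{MH} contains two questions about them.
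Problem Bol~4, which goes back to Akivis and Goldberg, asks for the
Campbell-Hausdorff series of an analytic Bol loop. Problem Bol~5 asks
how the nilpotency class of the left multiplication group is related
to the structure of the loop.

The first problem was solved for Bruck loops by Nagy \cite{Nagy}; in
that case the binary operation of the tangent algebra is zero. An
explicit formula for commutative automorphic loops was found in
\cite{GP}, and an approach for a special class of Bol loops was
outlined in \cite{Sbitneva}. For general loops there are recursive
descriptions in terms of the infinitely many operations of a Sabinin
algebra \cite{MPS1,Weingart}. Our formula, Theorem~\ref{theorem:bch},
holds for all Bol loops and involves only one binary and one ternary
operation. Each of its coefficients is an explicit product.

As for the second problem, Mostovoy, P\'erez-Izquierdo and Shestakov
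\cite{MPS2} bounded the class of the left multiplication group of any
loop by the length of its dimension series in characteristic zero.
Kinyon, Nagy and Vojt\v echovsk\'y \cite[Proposition 5.3]{KNV} proved
that this class is at most two for a Bol loop of odd order whose
associated Bruck loop is a group. We shall see that for Bol loops
central nilpotency is enough, with no assumptions on torsion or
finiteness, and we determine all possible pairs of classes
(Theorem~\ref{theorem:classes}). When square roots exist and are
unique, there is also an exact relation with the class of the
associated Bruck loop (Theorem~\ref{theorem:bruck}).

The two subjects meet in Theorem~\ref{theorem:malcev}: a Bol loop that
has a finite central series with torsion-free factors embeds into a
nilpotent rational Bol algebra, with the product given by our series.

\section{Left multiplication groups}

\subsection{Bol triples}
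From now on ``Bol'' means ``left Bol''. We write $\lambda_x$ for the
left multiplication by $x$ in a loop $L$, and $\LMlt L$ for the group
generated by the $\lambda_x$. The Bol identity says that
$\lambda_x\lambda_y\lambda_x=\lambda_{x(yx)}$. Bol loops are
power-associative and satisfy $\lambda_x^m=\lambda_{x^m}$ for all
integers $m$, see \cite{Robinson}.

The {\em centre} of $L$ consists of the elements that commute and
associate with all others. Let $c(L)$ be the least length of a central
series of $L$, as in \cite{Bruck}, and let $n(L)$ be the nilpotency
class of $\LMlt L$. Both numbers may be infinite.

A {\em Bol triple} $(G,K,H)$ consists of a group $G$, a subgroup $H$
and a subset $K$ which meets each coset $gH$ exactly once and satisfies
$$1\in K,\qquad K^{-1}=K,\qquad kKk\subseteq K\quad\text{for all }k\in K.$$
For $k,m\in K$ let $k\circ m$ be the element of $K$ that lies in $kmH$.
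This way of describing Bol loops is well known, see
\cite{Glauberman,FKP}; we recall what we need.

\begin{lemma}\label{lemma:triple}
$(K,\circ)$ is a Bol loop in which $\lambda_k$ is the action of $k$ on
$G/H$. If $Z$ is a central subgroup of $G$ with $ZK=K$, then $Z$ is a
central subloop, and the quotient is the loop of the triple
$(G/Z,K/Z,HZ/Z)$.
\end{lemma}

The description of $\lambda_k$ is the definition of $\circ$, so left
division is possible. The equation $k\circ m=l$ is equivalent to
$mkmH=mlH$, and has the unique solution
\begin{equation}\label{eq:division}
k=m^{-1}(m\circ l)m^{-1}.
\end{equation}
The Bol identity holds since
$\lambda_k\lambda_m\lambda_k=\lambda_{kmk}$. Finally, for $z\in Z$ we
have $(zk)\circ m=k\circ(zm)=z(k\circ m)$, which gives the second
statement.

\medskip

Note also that a normal subgroup of $G$ contained in $H$ can be
factored out without changing the loop.

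Every Bol loop $L$ comes from a triple. Let $G(L)$ be the subgroup of
$\LMlt L\times\LMlt L$ generated by the set $K$ of all pairs
$$k_x=(\lambda_x,\lambda_x^{-1}),\qquad x\in L.$$
It acts on $L$ through the first factor; let $H$ be the stabiliser of
$1$. Then $k_x^{-1}=k_{x^{-1}}$, $k_xk_yk_x=k_{x(yx)}$ and
$k_xk_y\in k_{xy}H$, so that $(G(L),K,H)$ is a Bol triple whose loop is
$L$. The group $G(L)$ maps onto $\LMlt L$ and is contained in its
square. Hence its class is $n(L)$.

Interchanging the two factors gives an automorphism $\sigma$ of $G(L)$
which inverts each $k_x$. We have
\begin{equation}\label{eq:twisted}
g\,K\,\sigma(g)^{-1}=K\qquad\text{for all }g\in G(L),
\end{equation}
since this is true for the generators.

\subsection{Central extensions}
Let $Z$ be a central subloop of a Bol loop $L$. The projection
$L\to L/Z$ induces a surjection $G(L)\to G(L/Z)$ that commutes with
$\sigma$; denote its kernel by $N$. For $z\in Z$ we have
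$k_zk_x=k_xk_z=k_{zx}$. Thus the $k_z$ form a central subgroup $k_Z$ of
$G(L)$, contained in $N$.

\begin{lemma}\label{lemma:kernel}
The group $N/k_Z$ is central in $G(L)/k_Z$, and $\sigma$ acts on it
trivially.
\end{lemma}

Take $g\in N$ and $x\in L$. By (\ref{eq:twisted}),
$gk_x\sigma(g)^{-1}=k_{x'}$ for some $x'$. The elements $k_x$ and
$k_{x'}$ have the same image in $G(L/Z)$, so $x'\in Zx$. Therefore,
$$gk_x\sigma(g)^{-1}\equiv k_x \pmod{k_Z}.$$
For $x=1$ this reads $\sigma(g)\equiv g$. For general $x$ it then says
that $g$ commutes with $k_x$ modulo $k_Z$, and the lemma follows.

\medskip

If $\LMlt L$ is abelian, it acts regularly, and $L$ is an abelian
group. So $c(L)=n(L)$ whenever one of these numbers is at most one. The
other cases are as follows.

\begin{theorem}\label{theorem:classes}
For every non-trivial Bol loop $L$
$$n(L)\leq 2c(L)-1.$$
Conversely, let $n$ be an integer and $c$ an integer or $\infty$, with
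$2\leq n\leq 2c-1$. Then there is a finite Bol loop $L$ with $n(L)=n$
and $c(L)=c$.
\end{theorem}

By Lemma~\ref{lemma:kernel}, $N$ lies in the second centre of $G(L)$.
Hence $n(L)\leq n(L/Z)+2$, and the inequality follows by induction from
the case of abelian groups. The examples are constructed in the next
subsection.

\begin{corollary}
A finite centrally nilpotent Bol loop is a direct product of loops of
prime power order.
\end{corollary}

Indeed, $G(L)$ is nilpotent, so both $G(L)$ and $H$ are the products of
their Sylow subgroups. It remains to see that $K$ is the product of the
sets $K_p$ of its $p$-elements. The primary components of $k\in K$ are
powers of $k$, so they lie in $K$. Conversely, for odd $p$ an element
of $K_p$ is of the form $m^2$ with $m\in K_p$; if $k\in K$ has order
prime to $p$, then $m^2k=mkm\in K$. Starting with an element of $K_2$,
we can thus multiply by the odd components one at a time.

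\subsection{Two families of examples}
Fix $n\geq 2$ and a prime $p>n$. A Lie algebra $\g$ over $\F_p$ of
class at most $n$ gives a group $e^{\g}$ by means of the usual
Campbell-Hausdorff formula \cite{Khukhro}. If $\bb$ is the
$(-1)$-eigenspace of an involutory automorphism of $\g$, then $e^{\bb}$
is the set of elements that this automorphism inverts. Therefore, given
a subalgebra $\h$, the triple $(e^{\g},e^{\bb},e^{\h})$ is a Bol triple
as soon as each element of $e^{\g}$ is uniquely of the form $e^be^h$
with $b\in\bb$ and $h\in\h$.

\medskip

For the first family, let $1\leq r\leq n$. If $r$ is odd, let $\g$ have
the basis $a,v_1,\ldots,v_r$, the only non-zero brackets being
$[a,v_i]=v_{i+1}$ for $i<r$, and set
$$\bb={\rm span}(a,v_1,v_3,\ldots,v_r),\qquad
\h={\rm span}(v_2,v_4,\ldots,v_{r-1}).$$
If $r$ is even, add a central basis element $f$ and set
$$\bb={\rm span}(a,v_1,v_3,\ldots,v_{r-1},f),\qquad
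\h={\rm span}(v_2,v_4,\ldots,v_{r-2},v_r-f).$$
In both cases $\bb$ is the $(-1)$-eigenspace of an involution which
fixes the $v_{2i}$. Give $a$, $v_i$ and $f$ the degrees $1$, $i$ and
$r$. Then $\bb$ and $\h$ are complementary graded subspaces, so the
equation $e^be^h=g$ has a unique solution, found degree by degree.
Denote the resulting loop by $A_r$.

The group $e^{\g}$ has class $r$. The element $e^{v_r}$ is a commutator
of weight $r$ in $e^a$ and $e^{v_1}$, and it is not in $e^{\h}$. Hence
$n(A_r)=r$.

For odd $r\geq 3$, factor out $v_r$, using Lemma~\ref{lemma:triple},
and then $v_{r-1}\in\h$. This shows that $A_r$ is a central extension
of $A_{r-2}$. For even $r$, factoring out $f$ and then $v_r$ shows that
$A_r$ is a central extension of $A_{r-1}$. As $A_1$ is an abelian group,
$$c(A_r)\leq\lceil (r+1)/2\rceil.$$

\medskip

For the second family, take a finite-dimensional space $V$ over $\F_p$
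and a linear map $J:V\to V$ without non-zero eigenvalues in $\F_p$. Let
$V'$ be a copy of $V$, and let $\g=\F_pa\oplus V\oplus V'$, where
$[a,u]=u'$ for $u\in V$ and the other brackets are zero. Set
$\bb=\F_pa\oplus V$ and $\h=\{s'-Js\mid s\in V\}$. We have
$$\log\bigl(e^{\mu a+t}e^{s'-Js}\bigr)
=\mu a+(t-Js)+\bigl(s-\tfrac12\mu Js\bigr)'.$$
Since $2-\mu J$ is invertible for all $\mu\in\F_p$, we get a Bol
triple. Its loop $P_J$ is the set $\F_p\times V$ with the product
$$(\alpha,u)\circ(\beta,v)=
\Bigl(\alpha+\beta,\ u+v+J\bigl(2-(\alpha+\beta)J\bigr)^{-1}(\alpha v-\beta u)\Bigr).$$

Suppose that $J\neq0$. Then $(\alpha,u)$ commutes with all elements
only if $\alpha=0$ and $Ju=0$, and the formula shows that such elements
are central. The quotient by the centre is the loop of the same kind
built on $V/\ker J$. Consequently, $c(P_J)=c$ if $J$ is a nilpotent
Jordan block of size $c\geq 2$, and $c(P_J)=\infty$ if $J$ is an
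irreducible $2\times2$ matrix. In both cases $n(P_J)=2$, because $\g$
has class two and $P_J$ is not commutative. (A Bol loop of order 27
with trivial centre appears in \cite{FK}.)

For a direct product, each of the two classes is the maximum of the
corresponding classes of the factors. If $2\leq n\leq 2c-1$, then
$c(A_n)\leq c$, so $A_n\times P_J$ has the classes required in
Theorem~\ref{theorem:classes}.

\subsection{The associated Bruck loop}
The loops $P_J$ show that $c(L)$ cannot be bounded in terms of $n(L)$.
A converse does hold if $L$ is replaced by another loop on the same set.

Suppose that $L$ is {\em uniquely 2-divisible}, that is, squaring is a
bijection on $L$. Write $G=G(L)$ and let $C$ be the subgroup fixed by
$\sigma$. By (\ref{eq:twisted}), the map $gC\mapsto g\sigma(g)^{-1}$
embeds $G/C$ into $K$, and it sends $kC$ to $k^2$. Hence it is a
bijection and $(G,K,C)$ is a Bol triple. Its loop $L^{1/2}$ is the {\em
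associated Bruck loop} \cite{Glauberman,FKP}, with the product
$$x\circ y=\bigl(x(y^2x)\bigr)^{1/2}.$$
Squares and the expressions $x(yx)$ are the same in $L$ and in
$L^{1/2}$. So $L^{1/2}$ satisfies the identity $(xy)^2=x(y^2x)$, which
says that it is its own associated Bruck loop.

\begin{theorem}\label{theorem:bruck}
Let $L$ be a uniquely 2-divisible Bol loop, for instance, one of finite
odd order. Then $\LMlt L$ is nilpotent if and only if $L^{1/2}$ is
centrally nilpotent, and
$$c(L^{1/2})=\lceil n(L)/2\rceil.$$
\end{theorem}

An element $g$ that acts trivially on $G/C$ satisfies
$gk\sigma(g)^{-1}=k$ for all $k\in K$. Then $\sigma(g)=g$ and $g$ is
central. Thus, for non-trivial $L$, Theorem~\ref{theorem:classes} gives
$$n(L)\leq n(L^{1/2})+1\leq 2c(L^{1/2}).$$

It remains to show that $n(L)\leq 2b$ implies $c(L^{1/2})\leq b$. We
use induction on $b$, the case $b=0$ being trivial. Let $G_j$ be the
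lower central series of $G$. The abelian group $G_j/G_{j+1}$ is
generated by the commutators of weight $j$ in elements of $K$, and these
are multilinear. Hence $\sigma$ acts on it as $(-1)^j$, and each of its
elements is a square.

In particular, $G_{2b}\subseteq C$, and we may factor it out. The
subgroup $Z=G_{2b-1}/G_{2b}$ is then central. Its elements are of the
form $w^2$ with $w\in Z$, and $w^2k=wk\sigma(w)^{-1}$ belongs to $K$
for all $k\in K$. By Lemma~\ref{lemma:triple}, $Z$ is a central subloop
of $L^{1/2}$, and $M=L^{1/2}/Z$ has $n(M)\leq 2b-2$. Square roots in
$M$ are unique, since $x^2=y^2w^2$ with $w\in Z$ implies $x=yw$. Also
$M^{1/2}=M$. By induction $c(M)\leq b-1$, so $c(L^{1/2})\leq b$.

\section{The Campbell-Hausdorff series}

Let $\g=\bb\oplus\h$ be a Lie algebra over a field of characteristic
zero, where $\h$ is a subalgebra and $\bb$ is a subspace with
$[\bb,[\bb,\bb]]\subseteq\bb$. Let $\pi$ be the projection onto $\bb$
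along $\h$. The space $\bb$ with the operations
$$u\cdot v=\pi[u,v],\qquad \langle u,v,w\rangle=[u,[v,w]]$$
is a {\em Bol algebra}. (The signs and the order of the arguments vary
in the literature.) Define $x\circ y\in\bb$ by
\begin{equation}\label{eq:product}
e^xe^y\in e^{x\circ y}e^{\h}.
\end{equation}
By a theorem of Mikheev and Sabinin, see \cite{Sabinin}, every local
analytic Bol loop is given in canonical coordinates by
(\ref{eq:product}) for some finite-dimensional real $\g$, and $\bb$ is
its tangent Bol algebra.

The {\em Campbell-Hausdorff series} is the Taylor series of $x\circ y$.
It makes sense for any $\g$: replace $x,y$ by
$\varepsilon x,\varepsilon y$ and work in the group
$\exp(\varepsilon\g[[\varepsilon]])$, where (\ref{eq:product}) is solved
uniquely, one power of $\varepsilon$ at a time. We shall omit
$\varepsilon$ from the notation.

\medskip

Among the formal monomials in $x,y$ and the two operations we single out
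the {\em admissible} ones. These are the letter $y$ and the {\em chains}
$$w=T_1T_2\ldots T_r(x),\qquad r\geq0,$$
where each $T_i$ is an operator of the form $u\cdot(-)$ or
$\langle u,v,-\rangle$ whose {\em side arguments} $u,v$ are admissible.
A chain can be written in this way only once: the $T_i$ are the
operations on the way to its rightmost letter. The {\em chains of} $w$
are $w$ itself together with the chains of all its side arguments,
counted with repetitions; the monomial $y$ has no chains.

Writing $\ell$ for each binary $T_i$ and $S$ for each ternary one, we
get a word
$$S^{m_0}\ell S^{m_1}\ldots\ell S^{m_k},$$
the {\em type} of the chain. The {\em weight} of a chain of this type is
$$\omega(w)=\begin{cases}
\kappa_{m_0}&\text{if }k=0,\\
-\alpha_{m_0}\tau_{m_1}\ldots\tau_{m_k}&\text{if }k>0,
\end{cases}$$
where, in terms of the Bernoulli numbers,
$$\kappa_m=\frac{4^mB_{2m}}{(2m)!},\qquad
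\alpha_m=\frac{(2-4^m)B_{2m}}{(2m)!},\qquad
\tau_m=\frac{2(4^{m+1}-1)B_{2m+2}}{(2m+2)!}.$$
These are the coefficients of $\theta^{2m}$ in $\theta\coth\theta$,
$\theta/\sinh\theta$ and $\theta^{-1}\tanh(\theta/2)$ respectively.
Finally, let $|w|$ be the number of occurrences of $x$ in $w$.

\begin{theorem}\label{theorem:bch}
The Campbell-Hausdorff series of a Bol loop is
\begin{equation}\label{eq:bch}
x\circ y=\sum_{w}\Bigl(\prod_{v}\frac{\omega(v)}{|v|}\Bigr)\,w,
\end{equation}
where $w$ runs over all admissible monomials and $v$ over the chains of
$w$.
\end{theorem}

For example, the chains of $w=(y\cdot x)\cdot x$ are $w$ and $y\cdot x$.
Both have weight $-1/2$, so the coefficient of $w$ is $1/8$. Collecting
terms, we get
$$x\circ y=x+y+\tfrac12\,x\cdot y+\tfrac14\,(x+y)\cdot(x\cdot y)
+\tfrac16\langle x,y,x\rangle+\tfrac13\langle y,y,x\rangle+\ldots$$
As in Dynkin's formula, the monomials in (\ref{eq:bch}) are not linearly
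independent. When $\h=0$ we obtain the classical series. For Bruck loops
the binary operation vanishes, and only the weights $\kappa_m$ remain.

For Lie algebras, a sum over trees with coefficients of this shape was
given by Iacono and Manetti \cite{IM}. Deriving the series from a
differential equation is the classical method, applied to loops in
\cite{MPS1}. What is special to Bol loops is that this equation can be
written in closed form.

\subsection{The differential equation}
Set $z=z(t)=(tx)\circ y$; each homogeneous component of $z$ is a
polynomial in $t$. Consider the operators $\ell=z\cdot(-)$ and
$S=\langle z,z,-\rangle$ on $\bb$. An even power series in $\theta$
will stand for the operator obtained from it by substituting $S$ for
$\theta^2$.

\begin{lemma}\label{lemma:ode}
We have
$$\frac{dz}{dt}=\Biggl(\theta\coth\theta-\frac{\theta}{\sinh\theta}
\sum_{k\geq1}\Bigl(\ell\,\frac{\tanh(\theta/2)}{\theta}\Bigr)^{k}\Biggr)(x).$$
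\end{lemma}

Write $e^{tx}e^y=e^ze^h$ with $h=h(t)$ in $\h$. Take the right
logarithmic derivatives of both sides and apply $e^{-\ad z}$. This gives
\begin{equation}\label{eq:modh}
e^{-\ad z}(x)\equiv\frac{1-e^{-\ad z}}{\ad z}\Bigl(\frac{dz}{dt}\Bigr)\pmod{\h}.
\end{equation}
The operator $(\ad z)^2$ preserves $\bb$ and acts on it as $S$, while
$\pi\ad z$ acts on $\bb$ as $\ell$. Put $P=\theta^{-1}\sinh\theta$ and
$T=\theta^{-1}\tanh(\theta/2)$. Splitting into even and odd parts, we
have
$$e^{-\theta}=\cosh\theta-\theta P,\qquad
\frac{1-e^{-\theta}}{\theta}=P-\theta\,TP.$$
Therefore, $\pi$ turns (\ref{eq:modh}) into
$$(1-\ell T)P\,\frac{dz}{dt}=(\cosh\theta-\ell P)(x).$$
Now, $P=T(1+\cosh\theta)$, so that
$$\cosh\theta-\ell P=(1-\ell T)(1+\cosh\theta)-1.$$
Multiplying on the left by $(1-\ell T)^{-1}$, we find
$$P\,\frac{dz}{dt}=\Bigl(\cosh\theta-\sum_{k\geq1}(\ell T)^k\Bigr)(x),$$
and it remains to apply $P^{-1}$.

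\medskip

We can now prove Theorem~\ref{theorem:bch}. Denote the right-hand side
in Lemma~\ref{lemma:ode} by $\Phi(z)$. Expanding it, we see that
$\Phi(z)$ is a sum over all types. Each type contributes its weight
times the expression $T_1\ldots T_r(x)$ of that type in which all side
arguments are equal to $z$.

Let $C(w)$ be the coefficient of $w$ in (\ref{eq:bch}), and set
$\tilde z(t)=\sum_w C(w)t^{|w|}w$. If a chain $w$ has side arguments
$u_1,\ldots,u_q$, then
$$|w|-1=|u_1|+\ldots+|u_q|\qquad\text{and}\qquad
|w|\,C(w)=\omega(w)\,C(u_1)\ldots C(u_q).$$
By multilinearity, this means that $d\tilde z/dt=\Phi(\tilde z)$. Also,
$\tilde z(0)=y=z(0)$. The component of degree $d$ of $\Phi(z)$ depends
only on the components of $z$ of degrees less than $d$. By induction on
the degree $\tilde z=z$, and we set $t=1$.

\subsection{Convergence}
Suppose that $\bb$ is real and has a complete norm such that
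$$\|u\cdot v\|\leq\|u\|\,\|v\|,\qquad
\|\langle u,v,w\rangle\|\leq\|u\|\,\|v\|\,\|w\|.$$
In finite dimension this can always be achieved by rescaling. For
$0\leq r<\pi/2$ let
$$\phi(r)=2-r\cot r+\frac{r}{\sin r}\cdot\frac{\tan(r/2)}{1-\tan(r/2)}.$$

\begin{prop}
The series {\rm (\ref{eq:bch})} converges absolutely, term by term, when
$$\|y\|<\frac{\pi}{2}\qquad\text{and}\qquad
\|x\|<\int_{\|y\|}^{\pi/2}\frac{dr}{\phi(r)}.$$
The constant $\pi/2$ cannot be increased.
\end{prop}

We have
$$\sum|\kappa_m|r^{2m}=2-r\cot r,\qquad
\sum|\alpha_m|r^{2m}=\frac{r}{\sin r},\qquad
\sum|\tau_m|r^{2m+1}=\tan\frac r2.$$
Hence $\phi(r)$ is the sum of $|\omega|r^q$ over all types, where $q$ is
the number of side arguments. Set $r_0(\xi)=\|y\|$ and
$$r_{j+1}(\xi)=\|y\|+\int_0^\xi\phi(r_j(s))\,ds.$$
By induction, $r_j(\|x\|)$ bounds the sum of the norms of those terms of
(\ref{eq:bch}) in which chains are nested at most $j$ deep. Since $\phi$
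is increasing, all the $r_j$ are bounded by the solution of
$r'=\phi(r)$ with $r(0)=\|y\|$. Under our assumption this solution stays
below $\pi/2$ on $[0,\|x\|]$, which proves convergence.

For the last statement, take $\g=\R^3$ with the vector product and the
Euclidean norm. Let $\bb$ be spanned by the basis vectors $e_1,e_2$, and
$\h$ by $e_3-e_2$. Then $e_1\cdot e_2=e_2$, and both norm inequalities
hold. For $y=\eta e_1$ and $x=\xi e_2$, the part of the series that is
linear in $x$ is
$$\Phi(y)=\Bigl(\eta\cot\eta-\frac{\eta}{\sin\eta}\cdot
\frac{\tan(\eta/2)}{1-\tan(\eta/2)}\Bigr)\xi e_2.$$
It has a pole at $\eta=\pi/2$, however small $\xi\neq0$ is.

\subsection{The Mal'cev embedding}
We recall some definitions from \cite{Mostovoy}. The {\em deviation} of
a function $A$ on a loop is $(A(x)A(y))\backslash A(xy)$. By a {\em
bracket} we shall mean the commutator, the associator, or any function
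obtained from the associator by repeatedly taking deviations in one of
the variables. A bracket is equal to $1$ whenever one of its arguments
is. The {\em commutator-associator filtration} $\gamma_kL$ is the
smallest descending filtration by normal subloops, with $\gamma_1L=L$,
such that a bracket with arguments in
$\gamma_{p_1}L,\ldots,\gamma_{p_r}L$ takes values in
$\gamma_{p_1+\ldots+p_r}L$.

\begin{theorem}\label{theorem:malcev}
Let $L$ be a Bol loop that has a central series of length $c\geq1$ with
torsion-free factors. Then there is a Bol algebra $\bb$ over $\Q$ in
which all monomials of degree greater than $3^{c-1}$ vanish, such that
$L$ embeds into the loop defined on $\bb$ by {\rm (\ref{eq:bch})}.
Moreover, $\gamma_{d}L=1$ for $d=3^{c-1}+1$.
\end{theorem}

We do not claim that $3^{c-1}$ is the best possible bound. The proof
rests on the following lemma, which is proved in the next section. The
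{\em depth} of a monomial is the largest number of nested operations in
it.

\begin{lemma}\label{lemma:completion}
Under the assumptions of Theorem~\ref{theorem:malcev}, the group $G(L)$
is torsion-free and nilpotent. Let $\g$ be its rational Lie algebra,
$\bb$ the $(-1)$-eigenspace of $\sigma$ on $\g$, and $\h$ the span of
$\log H$. Then $\g=\bb\oplus\h$, the triple $(e^{\g},e^{\bb},e^{\h})$ is
a Bol triple, and all monomials of depth at least $c$ vanish in $\bb$.
\end{lemma}

A monomial of depth less than $c$ has degree at most $3^{c-1}$, so the
series (\ref{eq:bch}) is finite on $\bb$. As $\g$ is nilpotent, the
formal relation (\ref{eq:product}) is polynomial in $\varepsilon$, and
we may set $\varepsilon=1$. Thus (\ref{eq:bch}) is the product in the
loop of the triple $(e^{\g},e^{\bb},e^{\h})$. Since $k_xk_y\in k_{xy}H$,
the map $x\mapsto\log k_x$ embeds $L$ into this loop.

Both divisions in $(\bb,\circ)$ are expressed through $\circ$ and the
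inverse $x\mapsto-x$; for the right division this follows from
(\ref{eq:division}). Hence every loop word is given by a polynomial in
the two operations of $\bb$. Let $\bb_k$ be the span of the values of
all monomials of degree at least $k$. It is an ideal of $\bb$ and,
therefore, a normal subloop.

A bracket vanishes when one of its arguments is zero. By inclusion and
exclusion, it is then equal to the sum of those of its monomials that
contain every variable. So a bracket with arguments in
$\bb_{p_1},\ldots,\bb_{p_r}$ takes values in $\bb_{p_1+\ldots+p_r}$. It
follows that $\gamma_kL$ is mapped into $\bb_k$, which is zero for
$k>3^{c-1}$. This proves Theorem~\ref{theorem:malcev}.

\medskip

Let $I$ be the augmentation ideal of the loop algebra $\Q L$, and let
$D_kL=L\cap(1+I^k)$ be the dimension series. Denote by
$L=L^{(1)}\supseteq L^{(2)}\supseteq\ldots$ the fastest descending
central series with torsion-free factors.

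\begin{corollary}
For every Bol loop $L$ and every $c\geq1$
$$D_{3^{c-1}+1}L\subseteq L^{(c+1)}\subseteq D_{c+1}L.$$
\end{corollary}

The second inclusion holds for all loops, because the dimension series
is central and has torsion-free factors \cite{MP}. For the first, we use
Mostovoy's version of the Jennings theorem \cite{Mostovoy}. For a
power-associative loop $M$ it states that $D_dM$ is the smallest normal
subloop containing all elements with a positive power in $\gamma_dM$.
Take $M=L/L^{(c+1)}$ and $d=3^{c-1}+1$. Then $\gamma_dM=1$ by
Theorem~\ref{theorem:malcev}, and $M$ has no non-trivial elements of
finite order. Hence $D_dM=1$, and $D_dL\subseteq L^{(c+1)}$.

\begin{remark}
Some restriction on torsion is needed in Theorem~\ref{theorem:malcev}.
Let $\psi\neq0$ be a linear form on an infinite vector space $V$ over
$\F_2$. Set $f(0,b)=0$ and $f(a,b)=\psi(b)$ for $a\neq0$. Since $f$ is
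linear in $b$, the product
$$(a,s)(b,t)=(a+b,\ s+t+f(a,b))$$
makes $V\times\F_2$ into a Bol loop $L$ with $c(L)=2$. Its associator is
$f(a+b,v)+f(a,v)+f(b,v)$. On linearly independent $a_1,\ldots,a_r$, the
iterated deviation in the first variable takes the value
$(2^r-1)\psi(v)=\psi(v)$. Hence $\gamma_kL\neq1$ for all $k$.
\end{remark}

\section{Proof of Lemma~\ref{lemma:completion}}

We use the following facts about Mal'cev completions, see
\cite{Khukhro}. A torsion-free nilpotent group $G$ embeds, functorially,
into $e^{\g}$, where $\g$ is a nilpotent Lie algebra over $\Q$ spanned
by $\log G$. For a subgroup $U$ of $G$ the span of $\log U$ is a
subalgebra, and its exponential consists of the elements with a positive
power in $U$. In particular, a surjection of torsion-free nilpotent
groups with kernel $N$ induces a surjection of Lie algebras whose kernel
is spanned by $\log N$.

\begin{proof}
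We use induction on $c$, starting with the trivial loop for $c=0$. Let
$Z$ be the last term of the given central series before $1$, and let $N$
be the kernel of $G(L)\to G(L/Z)$. A bar will mark the objects that
correspond to $L/Z$.

The group $G(L)$ is nilpotent by Theorem~\ref{theorem:classes}. Let $g$
be one of the two components of an element of $N$, and let $x\in L$.
Then $g(x)=zx$ for some $z\in Z$. Since $g$ commutes with $\lambda_z$,
we have $g^j(x)=z^jx$ for all $j$. As $Z$ is torsion-free, so is $N$,
and hence so is $G(L)$.

Let $\n$ and $\z$ be the spans of $\log N$ and $\log k_Z$. The subspace
$\z$ is central in $\g$ and is contained in $\bb$. We claim that
\begin{equation}\label{eq:three}
\n=\z+(\n\cap\h),\qquad \bb\cap\n=\z,\qquad \z\cap\h=0.
\end{equation}
Indeed, if $g\in N$ and $z=g(1)$, then $z\in Z$ and
$k_z^{-1}g\in N\cap H$; this gives the first equality. By
Lemma~\ref{lemma:kernel}, $\sigma$ acts trivially on $\n/\z$, which
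gives the second. If $u\in\z\cap\h$, some positive power of $e^u$ lies
in $k_Z\cap H=1$, so $u=0$.

The map $\g\to\bar\g$ commutes with $\sigma$, so it sends $\bb$ onto
$\bar\bb$. It also sends $\h$ onto $\bar\h$: if $g$ maps into $\bar H$,
then $z=g(1)$ is in $Z$, and $k_z^{-1}g\in H$ has the same image as $g$.
The induction assumption and (\ref{eq:three}) now give
$$\g=\bb+\h+\n=\bb+\h,\qquad \bb\cap\h=\bb\cap\n\cap\h=0.$$

Next, by induction every element of $e^{\g}$ is of the form $e^be^ue^h$
with $b\in\bb$, $u\in\n$ and $h\in\h$. Write $u=u_1+u_2$ with $u_1\in\z$
and $u_2\in\h$. Then the element lies in $e^{b+u_1}e^{\h}$, so $e^{\bb}$
meets every coset. Suppose that $e^be^{\h}=e^{b'}e^{\h}$. By induction,
$b'-b\in\bb\cap\n=\z$. Therefore, $e^{-b}e^{b'}=e^{b'-b}$, and $b'-b$
belongs to $\z\cap\h=0$. Since $e^{\bb}$ is the set of elements inverted
by $\sigma$, we have a Bol triple.

Finally, $\bb\to\bar\bb$ is a homomorphism of Bol algebras with kernel
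$\z$. By induction, the monomials of depth at least $c-1$ take values in
$\z$. As $\z$ is central in $\g$, both operations vanish when one of
their arguments is in $\z$. Hence all monomials of depth at least $c$
are zero.
\end{proof}

\end{document}
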